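\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newtheorem{definitiontemp}[theorem]{Definition}
\newenvironment{definition}{\begin{definitiontemp}
\normalfont}{\end{definitiontemp}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fp}{\mathbb{F}_{\!p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Permanent rank and the Cartier operator.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Linial and Meshulam conjectured that $p$ nonsingular $n\times n$
matrices in characteristic $p$, placed side by side with every row
repeated $p-1$ times, give a matrix of full permanent rank. We prove
this when $n\leq p$ and the linear dependencies among the columns lift
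modulo $p^2$. In this case the unused columns may be taken to form a
basis. The general conjecture is not settled here.
\end{abstract}

\section{Introduction.}

The permanent rank of a matrix is the largest order of a square
submatrix with nonzero permanent. Write $M^{[s]}$ for the matrix
obtained from $M$ by repeating every row $s$ times. Let
$A_1,\dots,A_t$ be nonsingular $n\times n$ matrices over a field of
odd characteristic $p$, where $2\leq t\leq p$. It is conjectured that
\begin{equation}\label{conj}
(A_1\;\cdots\;A_t)^{[t-1]}\ \text{ has permanent rank }(t-1)n.
\end{equation}
The case $t=p$ is due to Alon, Linial and Meshulam \cite{alm}; for the
formulation with all $t$ see \cite[Conjecture 6.1]{wy}. The case $t=p$
would show that every vector of $\fp^n$ is a subset sum of any $p$
bases. This is the sharp form of the additive basis conjecture of
Jaeger, Linial, Payan and Tarsi \cite{jlpt}. The case $t=2$, $A_1=A_2$
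is the permanent conjecture of Kahn and Tarsi.

Two recent lines of work come closest to (\ref{conj}). Yu \cite{yu} for
$p=3$, and then Keevash \cite{keevash} and independently Zhou (see
\cite{keevash}) for all $p$, obtained full permanent rank for $p-1$
repetitions from $2(p-1)$ blocks in place of $p$. In characteristic
zero, Wu and Yang \cite{wy} and independently Davis (see \cite{wy})
proved a Hall-type criterion which contains the analogue of
(\ref{conj}). Their proofs use logarithmic forms on the complement of
a hyperplane arrangement. The criterion itself is false in every
positive characteristic. By reduction modulo $p$ it gives (\ref{conj})
when $p$ is large in terms of both $n$ and $t$, and this never includes
$t=p$.

We work with logarithmic forms as well, but directly in characteristic
$p$, where the permanents in question are values of the Cartier
operator. The surjectivity of this operator is obtained by the method
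that Hara \cite{hara} used to compare rational and $F$-rational
singularities. One of the two vanishing statements required by that
method holds on an arrangement for every prime. This is why we reach
$t=p$, with the conjectured number of blocks.

Our result falls short of the conjecture in two ways. We need
$n\leq p$, and we need the configuration of columns to lift modulo
$p^2$. The second condition holds for totally unimodular matrices with
arbitrarily rescaled columns, but it fails for many matrices over
$\fp$. Both conditions are used only to apply Theorem \ref{hara}, and
we do not know how to remove either of them.

Throughout, $k$ is an algebraically closed field of characteristic $p$
and $W_2$ is its ring of Witt vectors of length two. Permanent rank is
unchanged by field extension, so this is no restriction.

\subsection{Summary of main definitions and results.}

The lifting condition is Definition \ref{lifts}, and Lemma
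\ref{examples} gives examples. The variety $X$ attached to a list of
linear forms is introduced in Definition \ref{model}. It is lifted in
Lemma \ref{liftX}, and its logarithmic forms are computed in Lemma
\ref{logforms}.

The main result is Theorem \ref{main}. Its translation to (\ref{conj})
is Corollary \ref{perm}. Corollary \ref{sums} concerns sums with
prescribed coefficients, and Corollary \ref{flows} concerns flows in
graphs.

\subsection{Logarithmic forms.}\label{background}

We recall two facts. Let $X$ be a smooth projective variety of
dimension $d$ over $k$, let $F$ be its absolute Frobenius, and let $D$
be a reduced divisor with simple normal crossings. We abbreviate
$\Omega^i_X(\log D)$ to $\Omega^i(\log D)$.

The first fact is the logarithmic Cartier isomorphism
\cite[Theorem 7.2]{katz}, in the form given in \cite[Lemma 3.3]{hara}.

\begin{theorem}\label{cartier}
Let $M$ and $E$ be divisors with $0\leq E\leq (p-1)D$. The Cartier
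operator induces isomorphisms
$$\mathcal{H}^i\big(F_*(\Omega^\bullet(\log D)(pM+E))\big)\simeq
\Omega^i(\log D)(M).$$
\end{theorem}

On forms of top degree, in coordinates $y_1,\dots,y_d$, this operator
is given by
\begin{equation}\label{formula}
C\Big(c\,y^m\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d}\Big)=
c^{1/p}\,y^{m/p}\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d},
\end{equation}
where the right side is read as zero unless $p$ divides every $m_i$.

The second fact is Hara's extension of the vanishing theorem of
Deligne, Illusie and Raynaud \cite{di}. See \cite[Corollary 3.8]{hara}
and its Serre dual.

\begin{theorem}\label{hara}
Suppose that $d<p$, and that $X$ lifts to $W_2$ together with the
components of $D$. Let $\Delta$ be an ample $\mathbb{Q}$-divisor whose
fractional part is supported on $D$. Then
$$H^q\big(X,\Omega^i(\log D)(\lceil\Delta\rceil-D)\big)=0
\qquad\text{for }i+q>d.$$
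\end{theorem}

\subsection{Main constructions.}

Regard the $pn$ columns as linear forms $a_j$ in $x_1,\dots,x_n$, and
let $f$ be their product. Put
$$\omega=\sum_{i=1}^n(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge
\widehat{dx_i}\wedge\dots\wedge dx_n.$$
For a set $B$ of indices write $a_B=\prod_{j\in B}a_j$. If $B$ is a
basis, then $\omega/a_B$ is a logarithmic form on the complement of
the hyperplanes $a_j=0$ in $\PP^{n-1}$. The Cartier operator takes
$f\omega/a_B$ to a scalar multiple of $\omega$. Up to sign, the $p$-th
power of that scalar is the permanent on the columns outside $B$.

It is therefore enough to find $\omega$ in the image of the Cartier
operator. We resolve the arrangement and write down the complex whose
sections of top degree are the combinations of the forms
$f\omega/a_B$. The assumption that the columns split into $p$ bases is
what places $\omega$ in the target. The vanishing theorems then show
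that the whole target is reached.

\section{Lists of linear forms.}

By a list we mean a finite indexed family $A=(a_j)$ of nonzero linear
forms on $k^n$, with repetitions allowed. The rank $\rk I$ of a set of
indices is the dimension of the span of the $a_j$, $j\in I$. A flat is
a set of indices which contains every $j$ such that $a_j$ lies in its
span.

\begin{definition}\label{lifts}
The list $A$ \emph{lifts} if there are linear forms $\tilde a_j$ over
$W_2$, reducing to the $a_j$, such that for every set $I$ the
$\tilde a_j$ with $j\in I$ span a direct summand of $W_2^n$. A matrix
lifts if the list of its columns does.
\end{definition}

Such a summand is free of rank $\rk I$. Consequently, if $a_j$ lies in
the span of some other forms of the list, then $\tilde a_j$ lies in
the span of their lifts.

\begin{lemma}\label{examples}
Deleting, repeating, or rescaling members of a list preserves the
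property of lifting. Moreover, suppose that a list of integer vectors
has the same independent sets over $\mathbb{Q}$ and over $\fp$. Then
its reduction lifts. In particular, this holds for the nonzero columns
of a totally unimodular matrix.
\end{lemma}

\begin{proof}
For the first statement, perform the same operations on the
$\tilde a_j$. For the second, let $I_0$ be a maximal independent
subset of $I$. It is independent modulo $p$, so it spans a direct
summand of $\mathbb{Z}_p^n$. The other vectors of $I$ lie in the
rational span of $I_0$, and hence in this summand. Now extend scalars
to $W_2$.
\end{proof}

\section{The wonderful model.}

In this section $A$ is a list of rank $n$, and $d=n-1$. Let
$U\subset\PP^d$ be the complement of the hyperplanes $a_j=0$.

\begin{definition}\label{model}
Let $X=X(A)$ be the blow-up of $\PP^d$ in the product of the ideals
$(a_j:j\in G)$, taken over all nonempty flats $G$. Let $D=X\setminus U$
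with its reduced structure.
\end{definition}

This is the maximal wonderful model of De Concini and Procesi
\cite{dcp}. It is smooth and projective. The divisor $D$ has simple
normal crossings, with one component $D_G$ for each flat with
$1\leq\rk G\leq d$.

We will use their charts. Let $b=(b_1,\dots,b_n)$ be an ordered basis
taken from $A$, let $G_r$ be the flat spanned by $b_1,\dots,b_r$, and
put $y_r=b_r/b_{r+1}$ for $1\leq r\leq d$. A linear form
$a=c_1b_1+\dots+c_rb_r$ with $c_r\neq0$ can be written as
\begin{equation}\label{chart}
a=b_n\,y_r\cdots y_d\;h_a,\qquad
h_a=c_r+c_{r-1}y_{r-1}+\dots+c_1y_1\cdots y_{r-1}.
\end{equation}
Let $U_b\subset\mathbb{A}^d$ be the open set where $h_a\neq0$ for all
$a\in A$. It is an open subset of $X$. On it, $D$ is given by
$y_1\cdots y_d=0$ and $D_{G_r}$ is given by $y_r=0$.

These charts cover $X$. Indeed, take a valuation $v$ centered at a
given point, and evaluate it on linear forms after dividing by a fixed
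one. Choose $b_r$ successively to have the largest value among the
members of $A$ outside the span of $b_1,\dots,b_{r-1}$. Then
$v(y_r)\geq0$ for all $r$, and $v(h_a)=0$ for all $a\in A$.

Two orders of vanishing can be read from (\ref{chart}). As a section
of $\OO(1)$, the form $a_j$ has divisor $\sum_{G\ni j}D_G$.
Furthermore, up to a nonzero constant,
$$\omega=b_1\cdots b_n\,\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d}
=b_n^n\,y_1y_2^2\cdots y_d^d\;
\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_d}{y_d}.$$
Hence, as a section of $\Omega^d(\log D)\otimes\OO(n)$,
\begin{equation}\label{omega}
\operatorname{div}\omega=\sum_G(\rk G)\,D_G .
\end{equation}

\begin{lemma}\label{liftX}
If $A$ lifts, then $X$ lifts to $W_2$ together with the components of
$D$.
\end{lemma}

\begin{proof}
Let $\widetilde U\subset\PP^d_{W_2}$ be the complement of the
hyperplanes $\tilde a_j=0$. By the observation following Definition
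\ref{lifts}, the lifted forms have expressions (\ref{chart}) with the
same value of $r$. These define smooth charts
$\widetilde U_b\subset\mathbb{A}^d_{W_2}$. Each contains
$\widetilde U$ as the schematically dense open set where
$y_1\cdots y_d$ is invertible. We may therefore regard their structure
sheaves as subsheaves of the direct image of $\OO_{\widetilde U}$. It
remains to see that they agree on overlaps.

The ring of $\widetilde U_{b'}$ is generated over $W_2$ by ratios of
lifted forms. On $\widetilde U_b$ such a ratio is a unit times a
Laurent monomial in the $y_r$. It is thus regular at a point exactly
when its reduction is regular there. A regular function is also
invertible at a point exactly when its reduction is. So at a point of
$U_b\cap U_{b'}$ each of the two local rings contains the other. The
same description of the ratios shows that the divisors $y_r=0$ glue.
\end{proof}

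\subsection{Cohomology of logarithmic forms.}

Over $\mathbb{C}$ the next statement is a familiar consequence of
Hodge theory, see \cite{esv}. For arbitrary fields see \cite{eur,cl}.
We include a proof by deletion and restriction, because it matters
that the statement holds for every $p$.

\begin{lemma}\label{logforms}
One has $H^q(X,\Omega^i(\log D))=0$ for all $i$ and all $q>0$. The
space $H^0(X,\Omega^d(\log D))$ is spanned by the forms $\omega/a_B$,
where $B$ runs over the bases in $A$.
\end{lemma}

\begin{proof}
We may assume that no two members of $A$ are proportional, and we use
induction on their number. If $A$ is a basis, then $X$ is a smooth
projective toric variety and $D$ is its boundary. The sheaves
$\Omega^i(\log D)$ are trivial, and both claims follow.

Otherwise choose $a\in A$ such that $A'=A\setminus\{a\}$ has rank $n$.
Let $(X',D')$ be the model of $A'$, and let $Y\subset X'$ be the strict
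transform of the hyperplane $a=0$. In a chart of $X'$ the equation of
$Y$ is $h_a=0$. At a point of $Y$, let $s<r$ be the least index with
$c_sy_s\cdots y_{r-1}\neq0$. Such an index exists because $c_r\neq0$.
At that point
$$y_s\,\frac{\partial h_a}{\partial y_s}=c_sy_s\cdots y_{r-1}\neq0 .$$
So $h_a$ can replace the nonvanishing coordinate $y_s$, and $D'+Y$ has
simple normal crossings.

The strict transform $Y$ is the blow-up of the hyperplane $a=0$ in the
restricted ideals. It is therefore the model of the list $A''$ obtained
by restricting $A'$ to this hyperplane, and its boundary is $D'|_Y$.
Consider the residue sequence
$$0\rightarrow\Omega^i_{X'}(\log D')\rightarrow
\Omega^i_{X'}(\log(D'+Y))\rightarrow
\Omega^{i-1}_Y(\log D'|_Y)\rightarrow0 .$$
By induction the outer terms have no higher cohomology, so neither has
the middle one. For $i=d$, the sections of the left term are spanned by
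the $\omega/a_B$ with $B$ in $A'$. The sections of the right term are
spanned by the residues of the $\omega/a_B$ with $B$ containing $a$.
This proves both claims for the pair $(X',D'+Y)$.

Finally, $\pi:X\rightarrow X'$ is the blow-up of a product of ideals
generated by members of $A$. Each member of $A$ is locally a unit times
a monomial in the equations of the components of $D'+Y$. As $X$ is
normal, $\pi$ is \'etale locally a proper birational toric morphism.
Hence $R\pi_*\OO_X=\OO_{X'}$ and
$\pi^*\Omega^i_{X'}(\log(D'+Y))=\Omega^i(\log D)$. The projection
formula carries both claims over to $(X,D)$.
\end{proof}

\section{The Cartier operator.}

\begin{theorem}\label{main}
Let $A=(a_1,\dots,a_{pn})$ be a disjoint union of $p$ bases of the
space of linear forms on $k^n$. Suppose that $n\leq p$ and that $A$
lifts. Then there is a basis $B$ in $A$ such that
$(x_1\cdots x_n)^{p-1}$ has a nonzero coefficient in
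$\prod_{j\notin B}a_j$.
\end{theorem}

\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. Let $H$ be the pullback to
$X$ of a general hyperplane. The product $f=\prod_ja_j$ is a section of
$\OO(pnH)$ with divisor
$$Z=\sum_G|G|\,D_G .$$
Put
$$M=nH-\lceil Z/p\rceil,\qquad E=p\lceil Z/p\rceil-Z .$$
Then $0\leq E\leq(p-1)D$ and $pM+E=pnH-Z$. Consider the complex
$$K^\bullet=F_*\big(\Omega^\bullet(\log D)(pnH-Z)\big).$$

We first look at its terms. The section $f$ trivializes $\OO(pnH-Z)$.
By Lemma \ref{logforms}, the sheaves $K^i$ have no higher cohomology.
Therefore the map
\begin{equation}\label{first}
H^0(X,K^d)\rightarrow\mathbb{H}^d(X,K^\bullet)
\end{equation}
is surjective. By the same Lemma, its source is spanned by the forms
$f\omega/a_B$.

Next we look at the cohomology sheaves. By Theorem \ref{cartier} they
are $\mathcal{H}^i=\Omega^i(\log D)(M)$. Since $X$ is the blow-up of an
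ideal cosupported on the hyperplanes, there is a divisor $T$ supported
on $D$ such that $mH-T$ is ample for all large $m$. As $Z\sim pnH$, the
divisor $P=mZ-T$ is ample for large $m$. We may take $m$ so large that
$P$ has a positive coefficient on every component of $D$. For a small
rational $\varepsilon>0$ set
$$\Delta=nH-Z/p+\varepsilon P .$$
This $\mathbb{Q}$-divisor is numerically equivalent to $\varepsilon P$,
and so it is ample. Its fractional part is supported on $D$, and
$\lceil\Delta\rceil-D=M$. We have $d=n-1<p$, and the pair $(X,D)$ lifts
by Lemma \ref{liftX}. Theorem \ref{hara} now gives
$$H^q(X,\mathcal{H}^i)=0\qquad\text{for }i+q>d .$$

In the spectral sequence
$H^q(X,\mathcal{H}^i)\Rightarrow\mathbb{H}^{q+i}(X,K^\bullet)$, every
differential leaving $H^0(X,\mathcal{H}^d)$ lands in total degree
$d+1$, and is therefore zero. It follows that
\begin{equation}\label{second}
\mathbb{H}^d(X,K^\bullet)\rightarrow H^0\big(X,\Omega^d(\log D)(M)\big)
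\end{equation}
is surjective. The composite of (\ref{first}) and (\ref{second}) is the
Cartier operator $C$.

Each of the $p$ bases meets a flat $G$ in at most $\rk G$ elements, so
$\lceil|G|/p\rceil\leq\rk G$. By (\ref{omega}), this says that $\omega$
belongs to the target of (\ref{second}). Hence $C(g\omega)=\omega$ for
some linear combination $g$ of the polynomials $f/a_B$.

Set $x_n=1$, so that $\omega=\pm\,dx_1\wedge\dots\wedge dx_d$. By
(\ref{formula}), the monomial $(x_1\cdots x_d)^{p-1}$ occurs in
$g(x_1,\dots,x_d,1)$. The polynomial $g$ is homogeneous of degree
$(p-1)n$, so $(x_1\cdots x_n)^{p-1}$ occurs in $g$. It must then occur
in one of the $f/a_B$.
\end{proof}

\begin{remark}
The surjectivity of (\ref{first}), and the fact that $\omega$ lies in
the target of (\ref{second}), hold for every union of $p$ bases in
every dimension. The full conjecture would therefore follow if the
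single class $\omega$ always survived in the spectral sequence. We have
not proved this.
\end{remark}

\section{Permanents, sums and flows.}

Let $M=(m_{ij})$ be a matrix with $n$ rows. Its columns give the forms
$a_j=\sum_im_{ij}x_i$. Its rows give the elements
$\ell_i=\sum_jm_{ij}z_j$ of the algebra $R=k[z_j]/(z_j^2)$. Let
$u_1,\dots,u_n$ be nonnegative integers, and let $S$ be a set of
$\sum u_i$ columns. Take the columns in $S$ and repeat the $i$-th row
$u_i$ times. The permanent of the resulting square matrix is
\begin{equation}\label{per}
[z_S]\,\ell_1^{u_1}\cdots\ell_n^{u_n}
=u_1!\cdots u_n!\;[x_1^{u_1}\cdots x_n^{u_n}]\,a_S ,
\end{equation}
where $z_S=\prod_{j\in S}z_j$ and the brackets denote coefficients.

\begin{cor}\label{perm}
Let $n\leq p$. Statement (\ref{conj}) holds for $t=p$ whenever
$(A_1\;\cdots\;A_p)$ lifts. It holds for $2\leq t<p$ whenever
$(A_1\;\cdots\;A_t\;I)$ lifts.
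\end{cor}

\begin{proof}
Put $M=(A_1\;\cdots\;A_t)$. Append $p-t$ copies of the identity matrix,
and apply Theorem \ref{main}. The product that it provides has the form
$a_S\,x_1^{e_1}\cdots x_n^{e_n}$, where $S$ is a set of columns of $M$
and $0\leq e_i\leq p-t$. So $x_1^{u_1}\cdots x_n^{u_n}$ occurs in $a_S$
for $u_i=p-1-e_i$, and $t-1\leq u_i\leq p-1$.

By (\ref{per}), $\prod_i\ell_i^{u_i}$ is nonzero in $R$. Hence so is its
factor $\prod_i\ell_i^{t-1}$. A second application of (\ref{per}) gives
a nonzero permanent of order $(t-1)n$ in $M^{[t-1]}$.
\end{proof}

The passage from permanents to sums is the argument of \cite{alm}.

\begin{cor}\label{sums}
Let $v_1,\dots,v_N$ be a list in $\fp^n$ which lifts, with $n\leq p$.
Let $L_1,\dots,L_N$ be nonempty subsets of $\fp$. Suppose that
\begin{equation}\label{packing}
\sum_{j:\,v_j\notin V}(|L_j|-1)\geq p\,(n-\dim V)
\end{equation}
for every subspace $V\subset\fp^n$. Then every vector of $\fp^n$ can be
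written as $\sum_jc_jv_j$ with $c_j\in L_j$.
\end{cor}

\begin{proof}
Take $|L_j|-1$ copies of each $v_j$. By Edmonds' base packing theorem
\cite{edmonds}, condition (\ref{packing}) says that the resulting list
contains $p$ disjoint bases. Theorem \ref{main} and (\ref{per}) show
that $\prod_i\ell_i^{p-1}$ is nonzero in the algebra $R$ of this list.

This element is the image of the polynomial
$Q(c)=\prod_i\big(\sum_jv_{ij}c_j\big)^{p-1}$ under the homomorphism
that sends $c_j$ to the sum of the variables attached to the copies of
$v_j$. The homomorphism kills $c_j^{|L_j|}$. Therefore $Q$ has a
monomial whose degree in each $c_j$ is less than $|L_j|$.

For $w\in\fp^n$, the part of highest degree of
$$\prod_{i=1}^n\Big(1-\big(\textstyle\sum_jv_{ij}c_j-w_i\big)^{p-1}\Big)$$
is $\pm Q$. By the Combinatorial Nullstellensatz \cite{alon}, this
polynomial is nonzero at some point of $\prod_jL_j$. At that point
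$\sum_jc_jv_j=w$.
\end{proof}

For arbitrary lists and arbitrary $n$, the corresponding results of
\cite{keevash} require $2(p-1)$ in place of $p$.

\begin{cor}\label{flows}
Let $\Gamma$ be a loopless directed multigraph with at most $p+1$
vertices, and let a nonempty set $L_e\subset\fp$ be given for each
edge. Suppose that, for every partition of the vertices into $s$ parts,
the sum of $|L_e|-1$ over the edges joining different parts is at least
$p(s-1)$. Then every $\fp$-valued function on the vertices with sum zero
is the boundary of a flow whose value on each edge $e$ lies in $L_e$.
\end{cor}

\begin{proof}
Delete one row of the signed incidence matrix. The result is totally
unimodular and has $n\leq p$ rows, so it lifts by Lemma \ref{examples}.
Given a subspace $V$, partition the vertices into the connected
components of the spanning subgraph formed by the edges whose columns
lie in $V$. If there are $s$ components, then $\dim V\geq n+1-s$. The
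column of any edge joining two different components lies outside $V$.
So (\ref{packing}) holds, and Corollary \ref{sums} applies.
\end{proof}

\end{document}
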